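\documentclass[10pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{teoInt}{Theorem}

\title{Cohomology rings of even Artin groups via the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the presentation of the cohomology ring of an even Artin group found by Escartín Ferrer, Leoni and Martínez Pérez. The Salvetti complex maps to a torus with non-zero degree on every cell, and this determines both the cohomology groups and all cup products, over any commutative ring. We also prove directly that the complex is aspherical, so that the whole argument depends only on textbook results.
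\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a right-angled Artin group (RAAG) is easy to compute because the group has a classifying space, the Salvetti complex, which is a subcomplex of a torus. The boundary maps vanish because they vanish in the torus, and the cup products are obtained by restriction. The purpose of this paper is to show that nearly the same argument works for {\sl even} Artin groups, the groups $A_\Gamma$ whose defining graph $\Gamma$ has only even labels. It gives a new proof of the following theorem of Escartín Ferrer, Leoni and Martínez Pérez (see Section~\ref{sec:Artin} for the definitions).

\begin{teoInt}[{\cite[Theorem 1]{ELM}}]\label{teo:ring}
{\sl Let $\Gamma$ be an even graph with totally ordered vertices, and let $R$ be a commutative ring with $1$. As a graded-commutative $R$-algebra, $H^\bullet(A_\Gamma,R)$ is presented by one generator $\sigma_v$ of degree $1$ for each vertex $v$, one generator $\sigma_e$ of degree $2$ for each edge $e$ with label at least $4$, and the relations
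\begin{itemize}
\item[(1)] $\sigma_u\sigma_v=m\sigma_e$, for each edge $e=\{u<v\}$ with label $2m$;
\item[(2)] $\sigma_X\sigma_Y=0$, whenever $X$ meets $Y$ or $X\cup Y$ is not spherical.
\end{itemize}}
\end{teoInt}

For $m=1$, relation (1) just defines the symbol $\sigma_e$. In (2), $X$ and $Y$ run over the vertices and edges that index generators. In particular all generators have square zero, as in an exterior algebra.

We obtain Theorem~\ref{teo:ring} from the full multiplication table, which also shows that (2) holds for arbitrary spherical $X$ and $Y$. Write $2m_{uv}$ for the label of the edge $\{u,v\}$, and put $\varepsilon(X,Y)=(-1)^n$, where $n$ is the number of pairs $(u,v)\in X\times Y$ with $u>v$.

\begin{teoInt}\label{teo:table}
{\sl With $\Gamma$ and $R$ as above, $H^\bullet(A_\Gamma,R)$ has an $R$-basis of classes $\sigma_X$ of degree $|X|$, indexed by the spherical subsets $X\subseteq\Gamma$, such that
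$$\sigma_X\sigma_Y=\varepsilon(X,Y)\Big(\prod_{u\in X,\ v\in Y}m_{uv}\Big)\,\sigma_{X\cup Y}$$
if $X$ and $Y$ are disjoint and $X\cup Y$ is spherical, and $\sigma_X\sigma_Y=0$ otherwise.}
\end{teoInt}

The proof in \cite{ELM} starts from the $K(\pi,1)$-conjecture for even Artin groups. It finds the cohomology groups from Salvetti's coboundary formula \cite{Salvetti}, by evaluating alternating sums over minimal coset representatives in Coxeter groups. It then treats three kinds of cup products separately, using retractions, Landi's computation for dihedral Artin groups \cite{Landi} and the Künneth formula.

We replace all of these computations by one observation: the loop $(uv)^m(vu)^{-m}$ encloses $m$ squares of the square grid. It follows that the Salvetti complex, although no longer a subcomplex of the torus, maps to the torus with non-zero degree on each cell. This is enough for the RAAG argument to go through. Reading off cup products from such a map is a classical device, used for example by Kawasaki for weighted projective spaces \cite{Kawasaki}. A related rescaling of cells appears in the work of Blasco-García, Cogolludo-Agustín and Martínez-Pérez on the homology of Artin kernels \cite[Section 3]{BCM}, where the vanishing of the boundary maps is also recorded.

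Like \cite{ELM}, we need the Salvetti complex to be aspherical. For even Artin groups this is due to Charney \cite[Theorem 3.2]{Charney}, building on \cite{CharneyDavis}, and a proof for all Artin groups has recently been announced \cite{OpenAI}. So that no difficulty is left inside a citation, we use neither result and give a direct proof. It follows the induction scheme for relative Artin complexes introduced by Huang \cite[Section 2]{Huang}, who applies it to a class of groups that includes many even ones. The underlying geometry is that of the triangles of groups of Gersten and Stallings \cite{Stallings}. We claim no novelty for this strategy. In the even case it needs only one Euclidean triangle and one product of $2\times2$ matrices.

Section~\ref{sec:Artin} contains the definitions and the proofs of Theorems~\ref{teo:ring} and~\ref{teo:table}. A reader who takes asphericity as known, as is done in \cite{ELM}, needs nothing else. Asphericity is proved in Section~\ref{sec:aspherical}. The $p$-local results of \cite{ELM} are not considered here.

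\section{Even Artin groups and their cohomology}\label{sec:Artin}

An {\sl even graph} is a finite simplicial graph $\Gamma$ in which each edge $\{u,v\}$ has a label $2m_{uv}$, with $m_{uv}$ a positive integer. Its Artin group is
$$A_\Gamma=\langle V(\Gamma)\mid (uv)^{m_{uv}}=(vu)^{m_{uv}}\text{ for }\{u,v\}\in E(\Gamma)\rangle.$$
We put $m_{uv}=\infty$ if $u\neq v$ are not adjacent, and we call a pair $\{u,v\}$ {\sl large} if $2\leq m_{uv}\leq\infty$. We do not distinguish a set of vertices from the subgraph that it induces.

A subset $X\subseteq\Gamma$, possibly empty, is {\sl spherical} if the Coxeter group obtained from $A_X$ by killing the squares of the generators is finite. Every irreducible finite Coxeter group of rank at least three has a label $3$ \cite{Coxeter}. Hence $X$ is spherical if and only if it is complete and its large edges are pairwise disjoint. In that case $X$ is partitioned into its large edges and its remaining vertices, and we call these the {\sl blocks} of $X$. We put
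$$m_X=\prod_{\{u,v\}\subseteq X}m_{uv},$$
a positive integer to which only the two-element blocks contribute.

\subsection{The Salvetti complex}

If $B$ is a vertex or a large edge, let $S_B$ be the presentation complex of $A_B$. It has one cell for each subset of $B$. If $X$ is spherical, let $S_X$ be the product of the $S_B$ over the blocks $B$ of $X$. It has one cell $c_Y$, of dimension $|Y|$, for each $Y\subseteq X$. The blocks of $Y$ are the non-empty sets $Y\cap B$, so $S_Y$ is naturally a subcomplex of $S_X$.

Gluing the $S_X$ along these inclusions gives a CW-complex $S_\Gamma$ with one cell $c_X$ for each spherical $X\subseteq\Gamma$. This is the Salvetti complex of $A_\Gamma$. Its $2$-skeleton is the presentation complex, so $\pi_1(S_\Gamma)=A_\Gamma$. It is aspherical by Proposition~\ref{prop:aspherical} below, and therefore
$$H^\bullet(A_\Gamma,R)=H^\bullet(S_\Gamma,R).$$

\subsection{The map to the torus}

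The torus $T=(S^1)^{V(\Gamma)}$ has one cell $t_X$ for every subset $X\subseteq\Gamma$, and its cellular boundary maps are zero. The ring $H^\bullet(T,\Z)$ is the exterior algebra on the coordinate classes $x_v$. Let $x_X$ be the product of the $x_v$, $v\in X$, in increasing order, and orient the cells so that the bases $\{x_X\}$ and $\{t_X\}$ are dual.

\begin{lemma}\label{lem:degree}
There is a cellular map $f:S_\Gamma\to T$ whose chain map satisfies $f_\#(c_X)=m_Xt_X$ for every spherical $X$, once the cells $c_X$ are suitably oriented.
\end{lemma}

\begin{proof}
Let $f$ be the identity on the common $1$-skeleton of $S_\Gamma$ and $T$. Let $e=\{u,v\}$ be a large edge and $m=m_{uv}$. The attaching loop $(uv)^m(vu)^{-m}$ of $c_e$ lifts to a loop in the universal cover $\R^2$ of $(S^1)^e$. The lift goes from $(0,0)$ to $(m,m)$ along the staircase below the diagonal and returns along the staircase above it, so it is the boundary of the sum of the $m$ squares $[i,i+1]^2$, $0\leq i<m$. Thus $f$ extends to a map $S_e\to(S^1)^e$ sending $c_e$ to $\pm m\,t_e$.

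For spherical $X$, define $f:S_X\to(S^1)^X$ as the product of the maps on the blocks. These maps agree on the subcomplexes $S_Y$. Degrees multiply under products, so $f_\#(c_X)=\pm m_Xt_X$, and we orient $c_X$ to make the sign positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:table}]
By Lemma~\ref{lem:degree}, $f_\#$ is injective on integral cellular chains. Since $f_\#\partial=\partial f_\#=0$, the boundary maps of $S_\Gamma$ vanish. Hence the classes $\sigma_X$ dual to the cells $c_X$ form a basis of $H^\bullet(S_\Gamma,R)$, for every $R$.

Take first $R=\Z$. By the lemma, $f^*(x_X)$ is $m_X\sigma_X$ if $X$ is spherical and $0$ if it is not. For spherical $X$ and $Y$ we get
$$m_Xm_Y\,\sigma_X\sigma_Y=f^*(x_Xx_Y)=
\begin{cases}
\varepsilon(X,Y)\,m_{X\cup Y}\,\sigma_{X\cup Y}&\text{if $X\cap Y=\emptyset$ and $X\cup Y$ is spherical,}\\
0&\text{otherwise.}
\end{cases}$$
As $H^\bullet(S_\Gamma,\Z)$ is torsion-free, we may cancel $m_Xm_Y$, and this gives the stated formula. The formula passes to any $R$, because the change of coefficients $H^\bullet(S_\Gamma,\Z)\to H^\bullet(S_\Gamma,R)$ is a ring homomorphism taking $\sigma_X$ to $\sigma_X$.
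\end{proof}

\subsection{The presentation of the cohomology ring}

It remains to see that the relations (1) and (2) suffice to reduce any monomial to a multiple of a basis element.

\begin{proof}[Proof of Theorem~\ref{teo:ring}]
Let $P$ be the algebra with the given presentation, and write $y_B$ for its generators. For spherical $X$, let $y_X$ be the product of the $y_B$ over the blocks of $X$, in some fixed order. By Theorem~\ref{teo:table}, $y_B\mapsto\sigma_B$ defines a homomorphism $P\to H^\bullet(A_\Gamma,R)$, and it sends $y_X$ to $\pm\sigma_X$. The $\sigma_X$ form a basis, so it is enough to prove that the $y_X$ span $P$.

Consider a monomial $y_{B_1}\cdots y_{B_n}$. If two of the $B_i$ are the endpoints of a large edge, then (1) turns it into a multiple of a shorter monomial. If (2) applies to two of its factors, it is zero. In the remaining case the $B_i$ are pairwise disjoint and every $B_i\cup B_j$ is spherical, so $X=\bigcup B_i$ is complete. A large edge joining $B_i$ to $B_j$, with $i\neq j$, meets no other large edge of the spherical set $B_i\cup B_j$. It would therefore force $B_i$ and $B_j$ to be its two endpoints, which we have excluded. So $X$ is spherical with blocks $B_1,\dots,B_n$, and the monomial is $\pm y_X$.
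\end{proof}

\section{Asphericity of the Salvetti complex}\label{sec:aspherical}

This section uses only the definition of $S_\Gamma$ and the following two textbook facts.

\smallskip
\noindent{\sl The nerve theorem} \cite[Section 4.G]{Hatcher}. If a CW-complex is covered by subcomplexes all of whose non-empty finite intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

\smallskip
\noindent{\sl The link condition} \cite[Chapters I.7, II.1 and II.5]{BH}. Let $D$ be a simply connected simplicial $2$-complex made of copies of one Euclidean triangle. Give each edge in a vertex link the length of the corresponding angle. If all embedded cycles in all links have length at least $2\pi$, then $D$ is CAT(0). In that case $D$ is contractible, geodesics between given points are unique, and the angles of a geodesic triangle add up to at most $\pi$. The angle between two edges at a vertex is the minimum of $\pi$ and their distance in the link, and two edges at angle $\pi$ form a geodesic.

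\subsection{Complexes of cosets}

For $\Delta\subseteq\Gamma$, killing the generators outside $\Delta$ defines a retraction $\rho_\Delta:A_\Gamma\to A_\Delta$, because the labels are even. So $A_\Delta$ is a subgroup of $A_\Gamma$. Since $\rho_\Delta$ fixes $A_\Delta$ and maps $A_{\Delta'}$ onto $A_{\Delta\cap\Delta'}$, we have
\begin{equation}\label{eq:intersection}
A_\Delta\cap A_{\Delta'}=A_{\Delta\cap\Delta'}.
\end{equation}

For $U\subseteq\Gamma$, let $D(\Gamma,U)$ be the simplicial complex whose vertices are the cosets $gA_{\Gamma\setminus u}$, with $g\in A_\Gamma$ and $u\in U$, and whose simplices are the families of cosets with a common element. This is the relative Artin complex of \cite{Huang}. We say that $gA_{\Gamma\setminus u}$ has {\sl type} $u$. Each maximal simplex has exactly one vertex of each type. In particular, $D(\Gamma,U)$ is a bipartite graph when $|U|=2$. For the next lemma, compare \cite[Lemma 6.4]{Huang} and \cite[Theorem 3.1]{GodelleParis}.

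\begin{lemma}\label{lem:nerve}
Let $\Gamma$ be an even graph and $U\subseteq\Gamma$.
\begin{enumerate}
\item[i)] The link of a vertex of type $u$ in $D(\Gamma,U)$ is isomorphic to $D(\Gamma\setminus u,U\setminus u)$.
\item[ii)] If $U$ is not spherical and $S_\Delta$ is aspherical for all $\Delta\subsetneq\Gamma$, then the universal cover $\widetilde S_\Gamma$ is homotopy equivalent to $D(\Gamma,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), we may take the vertex to be $A_{\Gamma\setminus u}$. Its neighbors are the cosets $hA_{\Gamma\setminus v}$ with $h\in A_{\Gamma\setminus u}$ and $v\in U\setminus u$. By \eqref{eq:intersection}, such a coset meets $A_{\Gamma\setminus u}$ in $hA_{\Gamma\setminus\{u,v\}}$. So intersecting with $A_{\Gamma\setminus u}$ gives the isomorphism.

For ii), identify the vertex set of $\widetilde S_\Gamma$ with $A_\Gamma$. For $\Delta\subsetneq\Gamma$, the components of the preimage of $S_\Delta$ have the cosets $gA_\Delta$ as their vertex sets, and we denote them by $g\widetilde S_\Delta$. Since $A_\Delta$ injects in $A_\Gamma$, they are universal covers of $S_\Delta$, hence contractible. No spherical set contains $U$, so the subcomplexes $g\widetilde S_{\Gamma\setminus u}$ with $u\in U$ cover $\widetilde S_\Gamma$. Subcomplexes meet if and only if they share a vertex, so the nerve of this cover is $D(\Gamma,U)$.

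Suppose that some members of the cover, with set of types $U'$, share a vertex $g$. Their intersection is a union of components of the preimage of $S_{\Gamma\setminus U'}$, and its vertex set is $gA_{\Gamma\setminus U'}$ by \eqref{eq:intersection}. Thus it is the contractible complex $g\widetilde S_{\Gamma\setminus U'}$, and the nerve theorem applies.
\end{proof}

\subsection{The induction}

The {\sl girth} of a graph is the least number of edges in an embedded cycle, or $\infty$ if there is none. The girth bound in the next lemma is a special case of \cite[Lemma 6]{AppelSchupp}. We prove it with a classical pair of matrices (compare \cite{Squier}).

\begin{lemma}\label{lem:dihedral}
If $e=\{a,b\}$ is a large pair, then $S_e$ is aspherical and $D(e,e)$ has girth at least $8$.
\end{lemma}

\begin{proof}
Put $m=m_{ab}$. If $m=\infty$, then $S_e$ is a wedge of two circles and $D(e,e)$ is the Bass--Serre tree of $\langle a\rangle\ast\langle b\rangle$. So assume that $2\leq m<\infty$. In the free basis $a$, $s=ab$, the relator becomes $s^ma^{-1}s^{-m}a$. Hence $S_e$ is homotopy equivalent to a circle to which both ends of a cylinder are attached by $m$-fold coverings. The universal cover of this space is the product of a tree and a line, so $S_e$ is aspherical.

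The edges of $D(e,e)$ correspond to the elements of $A_e$, and two distinct edges with a common vertex differ by a non-zero power of $a$ or of $b$, according to the type of the vertex. An embedded cycle of length $4$ or $6$ therefore gives a relation
$$a^ib^ja^k=b^pa^qb^r\qquad\text{with }ijk\neq0,$$
where $q=r=0$ if the length is $4$. Applying $\rho_{\{a\}}$ gives $q=i+k$. Now put $t=2\cos(\pi/m)-2\neq0$ and
$$a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
The images of $ab$ and $ba$ have determinant $1$ and trace $2+t$, so they have the distinct eigenvalues $\exp(\pm\pi\sqrt{-1}/m)$ and their $m$-th powers are $-I$. We thus have a representation of $A_e$. The upper right entry of the image of $a^ib^ja^k$ is $i+k+tijk$, while that of $b^pa^qb^r$ is $q=i+k$. So $tijk=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:aspherical}
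For every even graph $\Gamma$, the complex $S_\Gamma$ is aspherical, and $D(\Gamma,e)$ has girth at least $8$ for every large pair $e\subseteq\Gamma$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. If there is no large pair, then $S_\Gamma$ is a torus. Otherwise, let $e=\{a,b\}$ be any large pair.

Assume first that no other large pair meets $e$. Then $S_\Gamma=S_e\times S_{\Gamma\setminus e}$ and $A_\Gamma=A_e\times A_{\Gamma\setminus e}$, so $D(\Gamma,e)\cong D(e,e)$. Both claims follow from Lemma~\ref{lem:dihedral} and the induction hypothesis.

In the remaining case, after exchanging $a$ and $b$ if necessary, there is a large pair $\{b,c\}$ with $c\neq a$. Then $U=\{a,b,c\}$ is not spherical. By Lemma~\ref{lem:nerve}~ii), the $2$-complex $D=D(\Gamma,U)$ is homotopy equivalent to $\widetilde S_\Gamma$, and in particular it is simply connected. Make each triangle of $D$ a copy of a fixed Euclidean triangle, with angles
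$$\pi/4,\quad\pi/2,\quad\pi/4\qquad\text{at the vertices of types}\qquad a,\quad b,\quad c.$$
By Lemma~\ref{lem:nerve}~i), the links at vertices of types $a$ and $c$ are $D(\Gamma\setminus a,\{b,c\})$ and $D(\Gamma\setminus c,\{a,b\})$, which have girth at least $8$ by induction. The links at vertices of type $b$ are bipartite simplicial graphs, so they have girth at least $4$. The link condition holds, so $D$ is CAT(0) and hence contractible. Thus $S_\Gamma$ is aspherical.

Finally, consider an embedded cycle of length $2n$ in the subgraph $D(\Gamma,e)$ of $D$. At each of its vertices, the two neighbors on the cycle are distinct and of the same type, so they are at least two edges apart in the link. The cycle therefore has angle $\pi$ at its vertices of type $b$, and angle at least $\pi/2$ at its $n$ vertices of type $a$. In other words, it is a geodesic $n$-gon with no acute angle. Uniqueness of geodesics excludes $n=2$, and the bound on the angle sum of a triangle excludes $n=3$. Hence $2n\geq8$.
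\end{proof}

\end{document}
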